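\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\title{Cut Conditions and Koszul Rings of Flow Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmIntro}{Theorem}
\renewcommand{\thethmIntro}{\Alph{thmIntro}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}
\newtheorem{exIntro}[thmIntro]{Example}

\newcommand{\F}{\mathcal F}
\newcommand{\KK}{\mathbb K}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\out}{out}
\DeclareMathOperator{\inn}{in}

\begin{document}

\begin{abstract}
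The toric ring of a smooth lattice polytope is conjectured to be Koszul, and this is open even for flow polytopes. We prove that the toric ring of a flow polytope is Koszul whenever each cut of positive netflow carries at least as many units of flow as the number of times a cycle can cross it forwards. The bound cannot be lowered by one. As a consequence, the conjecture holds for the standard nondegenerate perturbation of every flow polytope and for the central transportation polytopes of size $m\times(km+1)$. We do not settle it for all smooth flow polytopes.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The polytope of nonnegative \emph{flows} on a directed acyclic graph (DAG) with a prescribed netflow at each vertex appears in optimization, in the study of contingency tables, and in the theory of quiver moduli. Its toric ideal records the ways in which one sum of integer flows may be rewritten as another.

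B{\o}gvad's conjecture predicts that the toric ideal of a smooth normal lattice polytope is generated by quadrics~\cite[Conjecture 13.19]{Stu}. A stronger form predicts that the toric ring is Koszul, and a still stronger form asks for a quadratic Gr\"obner basis; see~\cite{Bruns,HP,MO}. A flow polytope with generic netflow vector is smooth, and Haase and Paffenholz~\cite{HP} began testing these conjectures on transportation polytopes. The toric ideal of any flow polytope is generated in degree at most three~\cite{YOT,DJ0}, and the Birkhoff polytope $B_3$ needs a cubic. Koszulness is known in several situations, including the following.
\begin{itemize}
\item Small polytopes. Quadratic Gr\"obner bases exist for smooth $3\times3$ transportation polytopes~\cite{HP}, for smooth $3\times4$ transportation polytopes (a result of Lenz, see~\cite{HPPS}), and for all flow polytopes of dimension at most four other than $B_3$~\cite{DJ1,DJ2}.
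\item Special netflow vectors. The framing triangulations of~\cite{DKK} give quadratic Gr\"obner bases for unit flows from one source to one sink.
\item Large dilations. The toric ring of $cP$ is Koszul for any lattice polytope $P$ and any $c\geq\dim P$~\cite{BGT}.
\end{itemize}

In this paper we give a criterion which places no restriction on the graph, on the dimension, or on the number of sources and sinks. Let $G=(V,E)$ be a DAG with netflow vector $\ba$ and flow polytope $\F_G(\ba)$. For $U\subseteq V$, the \emph{crossing number} $\nu(U)$ is the largest number of edges leaving $U$ which a single cycle of the underlying undirected graph can traverse forwards. It is at most $\min\{|U|,|V\setminus U|\}$. We call $\ba$ \emph{wide} if, whenever $U$ has positive total netflow $\ba(U)$, every flow sends at least $\nu(U)$ units along the edges leaving $U$.

\begin{thmIntro}[Theorem~\ref{thm:koszul}]\label{thm:A}
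If $\ba$ is wide, then the toric ring of $\F_G(\ba)$ is Koszul over every field. In particular, this holds if there is no set $U\subseteq V$ with $0<\ba(U)<\nu(U)$.
\end{thmIntro}

The polytope $B_3$ shows that $\nu(U)$ cannot be replaced by $\nu(U)-1$. Theorem~\ref{thm:A} does not assume smoothness, but our main application is to the smooth polytopes which are used to remove degeneracy in the network simplex method~\cite{Orden,Cun}. There one adds a small supply at every vertex and collects the total at a chosen root. We clear denominators and write $\mathbf 1$ for the all-ones vector.

\begin{thmIntro}[Theorem~\ref{thm:perturb}]\label{thm:B}
Let $G$ be a connected DAG on $n\geq2$ vertices, and suppose that some $\ba$-flow is positive on every edge. Choose a vertex $r$ and an integer $q\geq n$, and put $\hat\ba=q\ba+\mathbf 1-n\mathbf e_r$. Then $\F_G(\hat\ba)$ is smooth, its normal fan refines that of $\F_G(\ba)$, and its toric ring is Koszul.
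\end{thmIntro}

For transportation polytopes the criterion may be verified by a congruence.

\begin{thmIntro}[Theorem~\ref{thm:transport}]\label{thm:C}
A transportation polytope with $m$ rows and positive margins is smooth and has a Koszul toric ring if all row sums are congruent to $1$, and all column sums to $0$, modulo $m$.
\end{thmIntro}

\begin{exIntro}
The nonnegative $m\times(m+1)$ matrices with row sums $m+1$ and column sums $m$ form a smooth polytope of dimension $m(m-1)$, which is Koszul by Theorem~\ref{thm:C}. Take $m\geq3$. One of its faces is a unimodular simplex of dimension $m-1$, so it is not a proper dilation of a lattice polytope. The subdivision by integer coordinate hyperplanes used in~\cite{HP,DJ1} has the Birkhoff polytope $B_m$ among its cells, so its cells are not all Koszul. See Example~\ref{ex:central}.
\end{exIntro}

To our knowledge, quadratic generation for the families of Theorems~\ref{thm:B} and~\ref{thm:C} has not appeared in the literature. These results fall short of the conjecture for all smooth flow polytopes, since a generic netflow vector need not be wide. We also do not construct quadratic Gr\"obner bases.

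The proof combines three known ideas. We filter a module by adding one generator at a time, as in the theory of Koszul filtrations~\cite{CTV}. We describe the resulting colon ideals by cycles, as in the cycle-cancelling test for optimality of a flow. Finally, we resolve these ideals over a multigraded polynomial ring and restrict to a line of degrees, following the work of Conca, Herzog, Trung, and Valla on diagonal subalgebras~\cite{CHTV}. Wideness ensures that the modules in the restricted resolution belong to the family with which we started, so that an induction is possible.

Section~\ref{sec:back} contains the algebraic and polyhedral background. In Section~\ref{sec:wide} we define wide netflow vectors and prove a splitting lemma for them. Section~\ref{sec:koszul} proves Theorem~\ref{thm:A}, and Section~\ref{sec:smooth} applies it to smooth polytopes. In Section~\ref{sec:obs} we give two examples which mark the limits of the method, followed by some questions.

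\subsection{Notation and Conventions}

We fix a field $\KK$ and write $\NN=\ZZ_{\geq0}$. Graphs are finite and may have parallel edges. Vectors are compared coordinatewise. If $x$ is a vector and $A$ is a set of its indices, then $x(A)=\sum_{i\in A}x_i$, and $\chi_A$ is the indicator vector of $A$. For a set of vertices $U$, we write $\out(U)$ for the set of edges leaving $U$ and $\inn(U)$ for the set of edges entering $U$.

\section{Flow Polytopes and Their Toric Rings}
\label{sec:back}

We first collect the facts about graded modules that we will use. We then define flow polytopes and their toric rings and recall two classical facts about integer flows.

\subsection{Some commutative algebra basics}

Let $R$ be a standard graded $\KK$-algebra. For a graded $R$-module $M$, put
\[
t_i(M)=\sup\{d\ :\ \Tor_i^R(M,\KK)_d\neq0\},
\]
where $\sup\emptyset=-\infty$. The shift $M(-p)$ has $M(-p)_k=M_{k-p}$, so $t_i(M(-p))=t_i(M)+p$. The algebra $R$ is \emph{Koszul} if $t_i(\KK)\leq i$ for all $i$. The defining ideal of a Koszul algebra is generated by quadrics.

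\begin{lemma}\label{lem:tor}
The following hold for graded $R$-modules and maps of degree zero.
\begin{enumerate}
\item If $M$ has a finite filtration with quotients $Q_1,\dots,Q_l$, then $t_i(M)\leq\max_s t_i(Q_s)$.
\item If $\dots\to F_1\to F_0\to Q\to0$ is exact, then $t_i(Q)\leq\max_{0\leq p\leq i}t_{i-p}(F_p)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) follows from the long exact sequence of $\Tor$. For (2), let $Z_0=Q$ and let $Z_p$ be the image of $F_p\to F_{p-1}$ for $p\geq1$. The exact sequences $0\to Z_{p+1}\to F_p\to Z_p\to0$ give
$t_j(Z_p)\leq\max\{t_j(F_p),t_{j-1}(Z_{p+1})\}$.
Apply this with $(p,j)=(0,i),(1,i-1),\dots,(i,0)$.
\end{proof}

We also use the \emph{Taylor resolution}; see~\cite[Chapter 6]{MS}. Let $J$ be generated by monomials $g_1,\dots,g_l$ in a polynomial ring $S$. Then $S/J$ has a multigraded free resolution whose $p$th term has one basis element for each $p$-element subset $\sigma\subseteq\{1,\dots,l\}$. This basis element has the multidegree of $\operatorname{lcm}(g_j:j\in\sigma)$.

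\subsection{DAGs and flow polytopes}

Let $G=(V,E)$ be a DAG. The \emph{netflow} of $x\in\RR^E$ is the vector $\partial x\in\RR^V$ whose entry at $v$ is the outflow minus the inflow at $v$. Summing over a set of vertices $U$ gives
\begin{equation}\label{eq:cut}
(\partial x)(U)=x(\out(U))-x(\inn(U)).
\end{equation}

\begin{defn}
A \emph{netflow vector} is a vector $\bb\in\ZZ^V$ with $\bb(V)=0$. A \emph{$\bb$-flow} is a vector $x\in\RR_{\geq0}^E$ with $\partial x=\bb$. The \emph{flow polytope} $\F_G(\bb)$ is the set of $\bb$-flows.
\end{defn}

Flow polytopes are lattice polytopes. The symbol $\ba$ will always denote a nonzero netflow vector for which $\F_G(\ba)$ is nonempty. The \emph{toric ring} of $\F_G(\ba)$ is the subalgebra $R$ of $S=\KK[z_e:e\in E]$ generated by the monomials $z^y$ for integer $\ba$-flows $y$, each placed in degree one.

The following is the supply--demand theorem of Gale; see~\cite[Chapter 11]{Sch}.

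\begin{thm}\label{thm:gale}
Let $x\in\NN^E$ and let $\bb$ be a netflow vector. There is an integer $\bb$-flow $y\leq x$ if and only if $\bb(U)\leq x(\out(U))$ for all $U\subseteq V$.
\end{thm}

A \emph{cycle} of $G$ will mean a cycle of the underlying undirected graph, with no repeated vertices, together with a direction of travel. We identify it with the vector $C\in\{0,\pm1\}^E$ which is $1$ on the edges traversed forwards, $-1$ on those traversed backwards, and $0$ elsewhere. Then $\partial C=0$. We write $C^+$ for the set of forward edges.

\begin{lemma}\label{lem:cycle}
Let $w\in\ZZ^E$ satisfy $\partial w=0$, and let $e$ be an edge with $w_e>0$. There is a cycle $C$ with $e\in C^+$ such that $w$ is positive on all forward edges of $C$ and negative on all backward edges of $C$.
\end{lemma}
\begin{proof}
Delete the edges on which $w$ vanishes and reverse those on which it is negative. The numbers $|w_f|$ form a positive circulation on the resulting directed graph, so every edge of that graph lies on a directed cycle.
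\end{proof}

A lattice polytope is \emph{smooth} if the primitive edge directions at each vertex form a basis of the lattice parallel to its affine span. We call $\ba$ \emph{generic} if $\ba(U)\neq0$ for every nonempty proper subset $U$ of $V$. The next lemma is well known.

\begin{lemma}\label{lem:smooth}
If $\ba$ is generic, then every vertex of $\F_G(\ba)$ has a spanning tree as its support, and $\F_G(\ba)$ is smooth.
\end{lemma}
\begin{proof}
By~\eqref{eq:cut}, the vertex set $U$ of a connected component of the support of a flow has $\ba(U)=0$. Hence every flow has connected spanning support. The support of a vertex contains no cycle, so it is a spanning tree $T$. The coordinates indexed by $E\setminus T$ identify $\{x:\partial x=\ba\}$ with $\RR^{E\setminus T}$ and its integer points with $\ZZ^{E\setminus T}$. Near the vertex the coordinates on $T$ are positive, so the polytope agrees there with the nonnegative orthant.
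\end{proof}

\section{Wide Netflow Vectors}
\label{sec:wide}

In this section we state the cut condition. We then show that it allows the forward edges of any $p$ cycles to be gathered into a flow with netflow $p\ba$.

\subsection{Crossing numbers}

\begin{defn}
The \emph{crossing number} of $U\subseteq V$ is
\[
\nu(U)=\max\{|C^+\cap\out(U)|\ :\ C\text{ is a cycle of }G\},
\]
and $\nu(U)=0$ if $G$ has no cycles. The netflow vector $\ba$ is \emph{wide} if $f(\out(U))\geq\nu(U)$ for every $\ba$-flow $f$ and every $U\subseteq V$ with $\ba(U)>0$.
\end{defn}

No condition is placed on sets with $\ba(U)=0$.

\begin{lemma}\label{lem:test}
Let $\ba$ be a netflow vector of $G$.
\begin{enumerate}
\item If $\ba(U)\geq\nu(U)$ whenever $\ba(U)>0$, then $\ba$ is wide.
\item The number $\nu(U)$ is at most the number of distinct tails of edges of $\out(U)$, and at most the number of distinct heads.
\end{enumerate}
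\end{lemma}
\begin{proof}
Equation~\eqref{eq:cut} gives $f(\out(U))\geq\ba(U)$, which proves (1). A cycle departs from each vertex at most once and arrives at each vertex at most once. Its forward edges therefore have distinct tails and distinct heads, which proves (2).
\end{proof}

\subsection{Splitting flows}

\begin{defn}
A netflow vector $\bb$ \emph{splits off} (with respect to $\ba$) if, for every $k\in\NN$ and every integer $(\bb+k\ba)$-flow $x$, there is an integer $\bb$-flow $y\leq x$.
\end{defn}

The following lemma is the only place where wideness is used.

\begin{lemma}\label{lem:split}
Suppose that $\ba$ is wide. Let $p\geq1$ and let $A\subseteq E$ be a union of at most $p$ sets of the form $C^+$, where $C$ is a cycle. Then $\bb=p\ba-\partial\chi_A$ splits off. In particular, $\ba$ splits off.
\end{lemma}
\begin{proof}
Let $x$ be an integer $(\bb+k\ba)$-flow with $k\geq0$. By Theorem~\ref{thm:gale}, it suffices to show that $\bb(U)\leq x(\out(U))$ for every $U\subseteq V$.

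Suppose first that $\ba(U)\geq0$. Then~\eqref{eq:cut} gives
\[
\bb(U)\leq\bb(U)+k\ba(U)=(\partial x)(U)\leq x(\out(U)).
\]

Now suppose that $\ba(U)<0$. The complement $U'=V\setminus U$ has $\ba(U')>0$ and $\out(U')=\inn(U)$. The vector $f=(x+\chi_A)/(p+k)$ is an $\ba$-flow, so wideness and~\eqref{eq:cut} give
\[
f(\out(U))=\ba(U)+f(\out(U'))\geq\ba(U)+\nu(U').
\]
By the choice of $A$ we also have $\chi_A(\inn(U))\leq p\,\nu(U')$. Since $f$ is nonnegative and $k\geq0$, it follows that
\begin{align*}
x(\out(U))+\chi_A(\out(U))&\geq p\,f(\out(U))\\
&\geq p\,\ba(U)+p\,\nu(U')\\
&\geq p\,\ba(U)+\chi_A(\inn(U)).
\end{align*}
By~\eqref{eq:cut} applied to $\chi_A$, this says that $x(\out(U))\geq\bb(U)$.

The last statement is the case $p=1$ and $A=\emptyset$.
\end{proof}

\section{The Koszul Property}
\label{sec:koszul}

In this section we attach an $R$-module to each netflow vector which splits off, and we prove that all of these modules have linear resolutions. Fix a DAG $G$ with a wide netflow vector $\ba$.

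\subsection{Modules of flows}

Grade $S$ by $\ZZ^V$, giving the monomial $z^x$ degree $\partial x$. The graded piece $S_\bb$ has a basis indexed by the integer $\bb$-flows.

Since $G$ is acyclic, there is a vector $h\in\ZZ^V$ which strictly decreases along each edge. Every $x\in\RR_{\geq0}^E$ then satisfies $\langle h,\partial x\rangle\geq x(E)$. Hence each $S_\bb$ is finite-dimensional, and $S_\bb=0$ when $\langle h,\bb\rangle<0$. Moreover, $\langle h,\ba\rangle>0$.

As $\ba$ splits off, every integer $k\ba$-flow with $k\geq0$ is a sum of $k$ integer $\ba$-flows. Thus $R_k=S_{k\ba}$ for all $k\in\ZZ$, both sides being zero when $k<0$.

\begin{defn}
For a netflow vector $\bb$, define graded $R$-modules
\[
M(\bb)=\bigoplus_{k\in\ZZ}S_{\bb+k\ba}
\qquad\text{and}\qquad
N(\bb)=\bigoplus_{k\geq0}S_{\bb+k\ba},
\]
where $S_{\bb+k\ba}$ is placed in degree $k$.
\end{defn}

\begin{lemma}\label{lem:modules}
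These modules have the following properties.
\begin{enumerate}
\item The quotient $M(\bb)/N(\bb)$ has finite length and lies in negative degrees.
\item If $\bb$ splits off, then $N(\bb)$ is generated in degree zero.
\item The homogeneous maximal ideal of $R$ is $N(\ba)(-1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), each $S_{\bb+k\ba}$ is finite-dimensional, and it vanishes for all sufficiently negative $k$ because $\langle h,\ba\rangle>0$. For (2), let $x$ be an integer $(\bb+k\ba)$-flow with $k\geq0$ and choose an integer $\bb$-flow $y\leq x$. Then $z^x=z^{x-y}z^y$ with $z^{x-y}\in R_k$. For (3), the degree $k$ part of $N(\ba)(-1)$ is $S_{k\ba}$ for $k\geq1$ and is zero otherwise.
\end{proof}

\subsection{The lexicographic filtration}

\begin{defn}
A \emph{cycle ideal} is an ideal of $S$ generated by a (possibly empty) set of monomials of the form $\prod_{e\in C^+}z_e$, where $C$ is a cycle.
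\end{defn}

\begin{prop}\label{prop:filtration}
If $\bb$ splits off, then $N(\bb)$ has a finite filtration by graded submodules in which each quotient is isomorphic to $R/(J\cap R)$ for some cycle ideal $J$.
\end{prop}
\begin{proof}
Choose a total order on $E$, and list the integer $\bb$-flows $y^1,\dots,y^l$ in decreasing lexicographic order. Let $N_s$ be the $R$-submodule generated by $z^{y^1},\dots,z^{y^s}$. Then $N_0=0$, and $N_l=N(\bb)$ by Lemma~\ref{lem:modules}(2). Each $N_s$ is spanned by monomials. A monomial $z^u$ of $N(\bb)$ lies in $N_s$ exactly when $u\geq y^j$ for some $j\leq s$, since then $z^{u-y^j}\in R$.

Fix $s$. Let $J$ be the cycle ideal given by those cycles $C$ for which $y^s+C\in\{y^1,\dots,y^{s-1}\}$. The module $N_s/N_{s-1}$ is generated by the class of $z^{y^s}$ in degree zero, and its annihilator is spanned by monomials. We show that a monomial $z^x\in R$ lies in this annihilator if and only if it lies in $J$.

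If $z^x\in J$, then $x\geq\chi_{C^+}\geq C$ for one of the cycles defining $J$. Hence $x+y^s\geq y^s+C$, and so $z^{x+y^s}\in N_{s-1}$.

Conversely, suppose that $x+y^s\geq y^j$ for some $j<s$. Put $w=y^j-y^s$ and let $e$ be the first edge with $w_e\neq0$. Then $w_e>0$. Let $C$ be the cycle given by Lemma~\ref{lem:cycle}. Each coordinate of $y^s+C$ lies between the corresponding coordinates of $y^s$ and $y^j$, so $y^s+C$ is an integer $\bb$-flow. It agrees with $y^s$ before $e$ and exceeds it at $e$, so it belongs to $\{y^1,\dots,y^{s-1}\}$. Finally, every $f\in C^+$ has $x_f\geq w_f\geq1$. Therefore $z^x\in J$.
\end{proof}

We next resolve the quotients of this filtration by modules of the same family.

\begin{prop}\label{prop:taylor}
Let $J$ be a cycle ideal. There is an exact complex of graded $R$-modules
\[
\dots\to F_2\to F_1\to R\to R/(J\cap R)\to0
\]
in which each $F_p$ with $p\geq1$ is a finite direct sum of modules $M(\bb')(-p)$, where $\bb'$ splits off.
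\end{prop}
\begin{proof}
Let $C_1,\dots,C_l$ be the cycles defining $J$. For $\sigma\subseteq\{1,\dots,l\}$, put $A_\sigma=\bigcup_{j\in\sigma}C_j^+$. In the Taylor resolution of $S/J$, the basis element indexed by $\sigma$ has $\ZZ^V$-degree $\partial\chi_{A_\sigma}$.

Keep only the graded pieces of degrees $k\ba$ for $k\in\ZZ$, and place the piece of degree $k\ba$ in degree $k$. This operation is exact and produces graded $R$-modules. It takes $S$ to $R$ and $S/J$ to $R/(J\cap R)$. If $|\sigma|=p\geq1$, then the summand indexed by $\sigma$ becomes the module whose degree $k$ part is
\[
S_{k\ba-\partial\chi_{A_\sigma}}=S_{\bb'+(k-p)\ba},
\qquad\text{where }\bb'=p\ba-\partial\chi_{A_\sigma}.
\]
This module is $M(\bb')(-p)$, and $\bb'$ splits off by Lemma~\ref{lem:split}.
\end{proof}

\subsection{Linear resolutions}

We are now ready to prove Theorem~\ref{thm:A}.

\begin{thm}\label{thm:koszul}
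Suppose that $\ba$ is wide. Then $t_i(N(\bb))\leq i$ for every $i\geq0$ and every netflow vector $\bb$ which splits off. Moreover, the toric ring $R$ of $\F_G(\ba)$ is Koszul.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:modules}(3) there is an exact sequence $0\to N(\ba)(-1)\to R\to\KK\to0$. Hence $t_0(\KK)=0$ and
\begin{equation}\label{eq:field}
t_j(\KK)=t_{j-1}(N(\ba))+1\qquad\text{for }j\geq1.
\end{equation}
Since $\ba$ splits off, the first statement of the theorem implies the second.

We prove the first statement by induction on $i$, for all $\bb$ at once. The case $i=0$ is Lemma~\ref{lem:modules}(2). Let $i\geq1$ and assume the statement for all smaller indices. By~\eqref{eq:field}, we have $t_j(\KK)\leq j$ for all $j\leq i$.

Let $\bb'$ split off and let $0\leq j<i$. By Lemma~\ref{lem:modules}(1), the module $M(\bb')$ has a finite filtration whose quotients are $N(\bb')$ and copies of $\KK$ in negative degrees. Lemma~\ref{lem:tor}(1) and the induction hypothesis then give
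\begin{equation}\label{eq:full}
t_j(M(\bb'))\leq\max\{t_j(N(\bb')),\,t_j(\KK)-1\}\leq j.
\end{equation}

Now let $J$ be a cycle ideal and take the complex of Proposition~\ref{prop:taylor}. Its first term is free, so $t_i(R)=-\infty$. For $1\leq p\leq i$, inequality~\eqref{eq:full} gives
\[
t_{i-p}(F_p)\leq(i-p)+p=i.
\]
By Lemma~\ref{lem:tor}(2), we obtain $t_i(R/(J\cap R))\leq i$. Proposition~\ref{prop:filtration} and Lemma~\ref{lem:tor}(1) now show that $t_i(N(\bb))\leq i$ whenever $\bb$ splits off. This finishes the induction.
\end{proof}

The second sentence of Theorem~\ref{thm:A} follows from Lemma~\ref{lem:test}(1).

\section{Smooth Flow Polytopes}
\label{sec:smooth}

We now verify the cut condition for two families of smooth polytopes.

\subsection{Perturbations of flow polytopes}

\begin{thm}\label{thm:perturb}
Let $G$ be a connected DAG on $n\geq2$ vertices, and suppose that some $\ba$-flow is positive on every edge. Let $r\in V$, let $q\geq n$ be an integer, and put $\hat\ba=q\ba+\mathbf 1-n\mathbf e_r$. Then $\F_G(\hat\ba)$ is nonempty and smooth, its normal fan refines that of $\F_G(\ba)$, and its toric ring is Koszul.
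\end{thm}

Every flow polytope of positive dimension has a presentation satisfying the hypotheses. To obtain one, delete the edges on which all flows vanish, and then identify one chosen vertex from each connected component, adding their netflows.

\begin{proof}
Let $U$ be a nonempty proper subset of $V$. Then
\[
\hat\ba(U)=\begin{cases}q\,\ba(U)+|U|&r\notin U\\ q\,\ba(U)+|U|-n&r\in U.\end{cases}
\]
The term added to $q\,\ba(U)$ is nonzero and has absolute value less than $q$. Hence $\hat\ba(U)\neq0$, and $\hat\ba(U)$ has the sign of $\ba(U)$ whenever $\ba(U)\neq0$.

We first check that the polytope is nonempty. If $\out(U)$ is empty, then $\inn(U)$ is not, because $G$ is connected. A strictly positive flow then shows that $\ba(U)<0$, so $\hat\ba(U)<0$. Theorem~\ref{thm:gale}, applied to a vector $x$ with all coordinates large, gives an $\hat\ba$-flow. Smoothness follows from Lemma~\ref{lem:smooth}.

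Next, suppose that $\hat\ba(U)>0$. If $r\notin U$, then $\ba(U)\geq0$ and $\hat\ba(U)\geq|U|$. If $r\in U$, then $\ba(U)\geq1$ and $\hat\ba(U)\geq q+|U|-n\geq|U|$. In both cases $\hat\ba(U)\geq\nu(U)$ by Lemma~\ref{lem:test}(2). Thus $\hat\ba$ is wide, and Theorem~\ref{thm:koszul} shows that the toric ring is Koszul.

It remains to compare the normal fans. The affine spans of both polytopes are translates of $\ker\partial$. Take a vertex of $\F_G(\hat\ba)$ and let $T$ be the spanning tree which supports it. For $e\in T$, let $U_e$ be the vertex set of the component of $T\setminus\{e\}$ containing the tail of $e$. The unique real vector supported on $T$ with netflow $\bb$ has value $\bb(U_e)$ on $e$. Hence $\hat\ba(U_e)>0$, which implies $\ba(U_e)\geq0$. So $T$ also supports an $\ba$-flow, and this flow minimizes every coordinate outside $T$. These coordinates generate the inner normal cone of the chosen vertex. That cone is therefore contained in a normal cone of $\F_G(\ba)$.
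\end{proof}

\subsection{Transportation polytopes}

Let $r_1,\dots,r_m$ and $c_1,\dots,c_n$ be positive integers with the same sum. The \emph{transportation polytope} with these margins consists of the nonnegative $m\times n$ matrices with row sums $r_i$ and column sums $c_j$. It is the flow polytope of the complete bipartite graph directed from rows to columns, with netflow $r_i$ at row $i$ and $-c_j$ at column $j$.

If $U$ consists of a set $I$ of rows and a set $J$ of columns, then Lemma~\ref{lem:test}(2) gives
\begin{equation}\label{eq:bip}
\ba(U)=r(I)-c(J)\qquad\text{and}\qquad\nu(U)\leq\min\{|I|,\,n-|J|\}.
\end{equation}
Theorem~\ref{thm:koszul} thus specializes as follows.

\begin{cor}\label{cor:margins}
The toric ring of a transportation polytope is Koszul unless there are sets $I$ of rows and $J$ of columns with
\[
0<r(I)-c(J)<\min\{|I|,\,n-|J|\}.
\]
\end{cor}

\begin{thm}\label{thm:transport}
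Suppose that $r_i\equiv1$ and $c_j\equiv0\pmod m$ for all $i$ and $j$. Then the transportation polytope is smooth and its toric ring is Koszul.
\end{thm}
\begin{proof}
For all $I$ and $J$ we have $r(I)-c(J)\equiv|I|\pmod m$. Since $0\leq|I|\leq m$, a positive integer in this residue class is at least $|I|$. Corollary~\ref{cor:margins} shows that the ring is Koszul.

If $r(I)=c(J)$, then $|I|$ is $0$ or $m$. As the margins are positive, $J$ is empty in the first case and consists of all columns in the second. Hence the netflow vector is generic, and Lemma~\ref{lem:smooth} applies.
\end{proof}

Theorem~\ref{thm:transport} covers the perturbation of arbitrary margins to
\[
(mr_1+1,\dots,mr_m+1)\qquad\text{and}\qquad(mc_1,\dots,mc_{n-1},mc_n+m),
\]
which is of the kind introduced by Orden~\cite{Orden}. It also covers the \emph{central} transportation polytopes of size $m\times(km+1)$ studied by Klee and Witzgall~\cite{KW}, whose row sums are $km+1$ and whose column sums are $m$.

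\begin{example}\label{ex:central}
Let $m\geq3$ and let $P$ be the central transportation polytope of size $m\times(m+1)$.

Consider the face on which each row $i\geq2$ is supported on columns $i$ and $i+1$. On this face $y_{11}=m$, so the entries $y_{12},\dots,y_{1,m+1}$ sum to $1$. They determine the other entries by
\[
y_{ii}=m-i+2-\sum_{j=2}^iy_{1j}
\qquad\text{and}\qquad
y_{i,i+1}=i-1+\sum_{j=2}^iy_{1j}
\qquad(2\leq i\leq m),
\]
and these values are always positive. The face is therefore a unimodular simplex of dimension $m-1$.

Now let $L$ be the matrix with $L_{ii}=0$ for $1\leq i\leq m$ and all other entries equal to $1$. A matrix $y\geq L$ lies in $P$ exactly when $y-L$ is an $m\times m$ doubly stochastic matrix followed by a zero column. These matrices form a copy of $B_m$, which is a cell of the subdivision of $P$ by the hyperplanes $y_{ij}=t$ for $t\in\ZZ$. This cell has $B_3$ as a face. Thus $P$ is Koszul even though some cells of the subdivision are not.
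\end{example}

\section{Obstacles and Further Questions}
\label{sec:obs}

We first show that the cut condition cannot be relaxed by one unit in general. We then exhibit a smooth polytope to which it does not apply, and we close with the problems that remain.

\subsection{Two examples}

\begin{example}
The Birkhoff polytope $B_3$ is the $3\times3$ transportation polytope with all margins equal to $1$. Its toric ideal is generated by a single cubic, which expresses that the three even and the three odd permutation matrices have the same sum. Its toric ring is therefore not Koszul.

By~\eqref{eq:bip}, the only sets with $0<\ba(U)<\nu(U)$ consist of two rows and one column. These have $\ba(U)=1$ and $\nu(U)=2$. Hence Theorem~\ref{thm:A} becomes false if $\nu(U)$ is replaced by $\nu(U)-1$.
\end{example}

\begin{example}\label{ex:narrow}
Take row sums $(3,3,3)$ and column sums $(5,2,2)$. These margins are generic, so the polytope is smooth. It contains
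\[
y=\begin{pmatrix}2&1&0\\3&0&0\\0&1&2\end{pmatrix}
\qquad\text{and}\qquad
y'=\begin{pmatrix}3&0&0\\2&0&1\\0&2&1\end{pmatrix}.
\]
The entries $(1,2)$ and $(2,3)$ are the forward edges of a cycle of length four. Let $J$ be the cycle ideal generated by $z_{12}z_{23}$. Then $z^{y+y'}\in J\cap R$.

An integer flow bounded by $y+y'$ has entry $0$ in position $(3,1)$, so it has exactly one unit in the upper right $2\times2$ block. It cannot use both forward edges. Hence $J\cap R$ is not generated in degree one, and the conclusion of Proposition~\ref{prop:taylor} can no longer supply the bound $t_1(R/(J\cap R))\leq1$ needed in our proof. The ring $R$ is nevertheless Koszul by~\cite{HP}.
\end{example}

\subsection{Further questions}

By Theorem~\ref{thm:A}, a smooth flow polytope which is not Koszul must have a cut with $0<\ba(U)<\nu(U)$. The two examples show that such a cut may or may not be an obstruction. Any treatment of the remaining cases must use more than the netflow and the crossing number of that cut.

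\begin{question}
Let $\ba$ be generic, and let $\bb$ be a netflow vector with $\bb(U)\geq0$ whenever $\ba(U)>0$. Does $N(\bb)$ have a linear resolution over $R$?
\end{question}

The case $\bb=\ba$ is the Koszul form of B{\o}gvad's conjecture for generic flow polytopes. Our argument also leaves the Gr\"obner form open, even for the polytopes of Example~\ref{ex:central}.

\begin{question}
Does the toric ideal of $\F_G(\ba)$ have a quadratic Gr\"obner basis whenever $\ba$ is wide?
\end{question}

\end{document}
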